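\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\cA{{\mathcal A}}
\newcommand\cB{{\mathcal B}}
\newcommand\cC{{\mathcal C}}
\newcommand\cD{{\mathcal D}}
\newcommand\cL{{\mathcal L}}
\newcommand\cP{{\mathcal P}}
\newcommand\cR{{\mathcal R}}
\newcommand\cZ{{\mathcal Z}}
\newcommand\tL{\widetilde{\mathcal L}}
\newcommand\bA{{\mathbb A}}
\newcommand\bF{{\mathbb F}}
\newcommand\bK{{\mathbb K}}
\newcommand\bR{{\mathbb R}}
\newcommand\bT{{\mathbb T}}
\newcommand\bV{{\mathbb V}}
\newcommand\bX{{\mathbb X}}
\newcommand\bZ{{\mathbb Z}}
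\newcommand\fK{{\mathfrak K}}
\newcommand\fp{{\mathfrak p}}
\newcommand\bb{{\mathbf b}}
\newcommand\bn{{\mathbf n}}
\newcommand\bw{{\mathbf w}}
\newcommand\bphi{{\boldsymbol\phi}}
\newcommand\ve{\varepsilon}
\newcommand\vf{\varphi}
\newcommand\Id{\mathrm{Id}}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\End}{End}

\begin{document}
\title[Mean field coupled maps: center manifolds and universality]{Mean field coupled maps: Center manifolds, generic bifurcations and universality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, near an invariant measure, the nonlinear transfer operator of a system of mean field coupled chaotic maps reduces to a smooth family of finite dimensional maps. The coupling kernel and the number of parameters are arbitrary, no nondegeneracy is assumed, and all smooth expanding and Anosov maps of the torus are covered. We deduce a necessary and sufficient condition for an invariant measure to be physical, the neutral case included. For an open and dense set of kernels, we show that the bifurcation diagram consists of finitely many curves, along which hyperbolicity fails only at finitely many points. Finally, we realize every smooth family of maps of a cube into its interior, exactly, as the limiting dynamics of globally coupled expanding maps whose finite size versions all have a unique physical measure.
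\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
A large population of chaotic units that interact only through an average is one of the simplest settings in which macroscopic behavior can be derived from a deterministic microscopic law. When the number of units tends to infinity, the state of the population is a probability measure. It evolves under a nonlinear, or \emph{self-consistent}, transfer operator \cite{EP,Ke}; see \cite{Ta} for a survey.

For weak coupling this operator has a single attracting state in many situations \cite{Ke,Ga,BLS}. Less is known for strong coupling. Bardet, Keller and Zweim\"uller \cite{BKZ} found a pitchfork bifurcation in a special family. Galatolo \cite{Ga} proved the existence of invariant measures by a topological argument. Castorrini, Galatolo and Tanzi \cite{CGT1,CGT2} gave sufficient conditions for an invariant measure to be locally attracting, and Ahmad and Tanzi \cite{AT} related the differential of the operator to the Lyapunov exponents of macroscopic observables. Numerically, one also observes chaotic and even nonhyperbolic macroscopic motion \cite{WG,Wo}.

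The work closest to ours is the bifurcation theory of Bahsoun and Liverani \cite{BL}. It concerns rank one couplings
\begin{equation}\label{eq:rankone}
x\longmapsto T(x)+\nu\beta(x)\int\alpha h ,
\end{equation}
where $h$ is the state and $\nu$ is the coupling strength. Assuming that every singular invariant measure satisfies three conditions, which make it a saddle-node, they prove that the invariant measures lie on finitely many curves. They also give a spectral test for physicality, which leaves open the case of eigenvalues on the unit circle. They propose, as further problems, general kernels, other bifurcations and families with several parameters.

The obstacle is a loss of derivatives. A transfer operator is differentiable with respect to the underlying map only if it is viewed as acting from a stronger space to a weaker one. The nonlinear operator is therefore not a smooth self-map of any of the natural spaces, and invariant manifold theory does not apply to it. In this paper we remove this obstacle and obtain the following results.
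\begin{itemize}
\item A center manifold theorem, for general kernels, any number of parameters and any degeneracy (Theorem \ref{thm:local}). Each local bifurcation is thereby a bifurcation of a smooth finite dimensional map.
\item A global theorem in which the nondegeneracy conditions of \cite{BL} are a conclusion, valid for an open and dense set of kernels. It also controls all the other ways in which hyperbolicity can be lost (Theorem \ref{thm:global}).
\item A necessary and sufficient condition for physicality (Theorem \ref{thm:physical}).
\item A converse: arbitrary finite dimensional dynamics occurs (Theorem \ref{thm:universal}). In particular, the finiteness statements of the global theorem fail without a genericity assumption, already for \eqref{eq:rankone} on the circle.
\end{itemize}

The method is to describe a state by the history of the mean field that produced it. The derivative with respect to the field at time $-n$ loses regularity, but it is exponentially small in $n$. On a weighted space of histories the dynamics therefore becomes a smooth map, and the nonlinear transfer operator is a factor of this map. The description of the mean field by a recursion with fading memory appears, at a heuristic level, in \cite{WG}, and weighted spaces of histories are classical for delay equations \cite{HK}. The idea that rapidly mixing units can produce complicated, essentially prescribed, macroscopic dynamics also goes back to \cite{WG,Wo}. Our realization is exact and uses a coupling linear in the measure. The genericity statement is modeled on Brunovsk\'y's theorem for families of diffeomorphisms \cite{Br}.

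Section \ref{sec:model} contains the assumptions and the statements. In Section \ref{sec:regularity} we construct the smooth map on histories. Section \ref{sec:invariant} proves the local and global theorems, and Section \ref{sec:physical} proves the criterion for physicality. Section \ref{sec:example} is devoted to the examples and to their finite size versions. Appendix \ref{sec:appendix} collects the facts on center manifolds that we use.

\section{The model and the main results}\label{sec:model}
Fix $T\in\cC^\infty(\bT^d,\bT^d)$ and integers $r\geq3$, $\bar r\geq2$, and set $k=r-1$. Let $E$ be a separable real Hilbert space, with norm $|\cdot|$, continuously embedded in $\cC^{\bar r}(\bT^d,\bR^d)$. We call its elements \emph{fields}. For $a\in E$ let $T_a=T+a \bmod 1$, and let $\cL_a$ be the transfer operator of $T_a$ on $\cC^{\bar r}(\bT^d,\bR)'$:
\[
\int\vf\,\cL_ah=\int\vf\circ T_a\,h .
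\]
A \emph{kernel} is an element $K:y\mapsto K(\cdot,y)$ of $\cC^{\bar r}(\bT^d,E)$. It defines the mean field of a state $h$ and the nonlinear transfer operator by
\begin{equation}\label{eq:model}
\bK h=\int K(\cdot,y)\,h(dy)\in E,\qquad \tL_K(h)=\cL_{\bK h}\,h .
\end{equation}
The operator $\bK:(\cC^{\bar r})'\to E$ is compact, since $K$ is the $\cC^{\bar r}$ limit of its projections on finite dimensional subspaces of $E$.

The model \eqref{eq:rankone} corresponds to $E=\bR\beta$. With $E=H^s(\bT^d,\bR^d)$, $s>\bar r+d/2$, every smooth function $K(x,y)$ is a kernel. In that case a dependence of $T$ on parameters can be absorbed in $K$.

\begin{definition}\label{def:admissible}
A field $a_*$ is \emph{admissible} if there are Banach spaces $(\cB_i,\|\cdot\|_i)$, $0\leq i\leq r$, and constants $C_*\geq1$, $\vartheta\in(0,1)$ with the following properties.
\begin{enumerate}[\upshape({A}1)]
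\item There are continuous injections $\cC^{\bar r}\subset\cB_r\subset\dots\subset\cB_0\subset(\cC^{\bar r})'$, with $\|\cdot\|_i\leq\|\cdot\|_{i+1}$. The space $\cC^{\bar r}$ is dense in each $\cB_i$, and the injections $\cB_{i+1}\subset\cB_i$ are compact.
\item Partial derivatives are bounded from $\cB_{i+1}$ to $\cB_i$, and $\|b^l\phi\|_i\leq C_*|b|\,\|\phi\|_i$ for each component $b^l$ of each $b\in E$.
\item For each $n$ there is a neighborhood of $a_*$ such that, for $a_1,\dots,a_n$ in it and $1\le i\le r$,
\begin{align*}
\|\cL_{a_1}\cdots\cL_{a_n}\phi\|_0&\leq C_*\|\phi\|_0,\\
\|\cL_{a_1}\cdots\cL_{a_n}\phi\|_i&\leq C_*\vartheta^n\|\phi\|_i+C_*\|\phi\|_{i-1}.
\end{align*}
\item On $\cB_1$, the only eigenvalue of $\cL_{a_*}$ of modulus one is $1$, and it is simple.
\end{enumerate}
\end{definition}

\begin{remark}
For $r=3$ and $E=\bR\beta$, the assumptions of \cite{BL} imply that each field in the interior of the interval considered there is admissible. Our conditions are weaker in two respects. The spaces may depend on the field, and the uniform contraction of all products of transfer operators, (A6) in \cite{BL}, is replaced by the spectral gap of a single operator.
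\end{remark}

\begin{remark}\label{rem:examples}
Let $r$ be arbitrary and $\bar r$ large enough. Then $a$ is admissible whenever $T_a$ is expanding or Anosov. In the first case one takes $\cB_i=W^{i,1}$, and (A3), (A4) are the classical Lasota--Yorke inequalities and mixing. In the second one takes the spaces $\cB^{i,r+1-i}$ of \cite{GL}; see Sections 2--4 and 7 there, and recall that Anosov diffeomorphisms of tori are mixing \cite[Proposition 18.6.5]{KH}. For such maps, with smooth data, $k$ is thus as large as we please.
\end{remark}

Set $\bV_i=\{\phi\in\cB_i:\int\phi=0\}$. By Lemma \ref{lem:memory} below, for $a$ near an admissible field the limit $H(a)=\lim_n\cL_a^n1$ exists in $\cB_r$. It is the SRB measure of $T_a$. As in \cite{BL}, by an \emph{invariant measure} we mean a fixed point of $\tL_K$ of this type, that is, a solution of $h=H(\bK h)$.

Let $h$ be an invariant measure whose field $a=\bK h$ is admissible. Define $P:E\to\bV_{r-1}$ and the linearized operator $\cD\in L(\bV_1,\bV_1)$ by
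\begin{equation}\label{eq:D}
Pb=-\divv\cL_a(bh),\qquad \cD=\cL_a+P\bK .
\end{equation}
Outside some disk of radius less than one, the spectrum of $\cD$ consists of finitely many eigenvalues of finite multiplicity (Lemma \ref{lem:spectrum}). We call $h$ \emph{unstable} if one of them has modulus larger than one, and \emph{hyperbolic} if none has modulus one. Let $\bV^c$ be the real generalized eigenspace of the eigenvalues of modulus one. It is finite dimensional.

We begin with the local result.

\begin{theorem}[Local]\label{thm:local}
Let $K_\lambda$, $\lambda\in\bR^p$, be a $\cC^k$ family of kernels, and write $\tL_\lambda=\tL_{K_\lambda}$. Let $h_*$ be an invariant measure for $K_0$ with admissible field $a_*$. There exist $C,\ve>0$, $\gamma\in(0,1)$, an open ball $O\subset\bV^c$ centered at $0$, and maps
\[
w_\lambda:O\to\cB_0,\qquad f_\lambda:O\to\bV^c,\qquad|\lambda|<\ve,
\]
jointly $\cC^k$ in $(\lambda,\xi)$, with the following properties. Here an orbit $(g_n)$ of probability measures is called \emph{close} if $|\bK_\lambda g_n-a_*|\leq\ve$ for all $n$.
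\begin{enumerate}[\upshape(a)]
\item Each $w_\lambda$ is an embedding, and its values are probability measures in $\cB_r$. We have $w_0(0)=h_*$, $Dw_0(0)=\Id_{\bV^c}$, $f_0(0)=0$, $Df_0(0)=\cD|_{\bV^c}$, and
\[
\tL_\lambda(w_\lambda(\xi))=w_\lambda(f_\lambda(\xi))\qquad\text{whenever }\xi,f_\lambda(\xi)\in O.
\]
\item Every close two-sided orbit that is bounded in $\cB_1$ is the image under $w_\lambda$ of an orbit of $f_\lambda$. This applies in particular to the close invariant measures and periodic orbits in $\cB_1$.
\item For every close forward orbit with $g_0\in\cB_r$ there are $n_0$ and an orbit $(\xi_n)_{n\geq n_0}$ of $f_\lambda$ in $O$ such that $\|g_n-w_\lambda(\xi_n)\|_0\leq C\gamma^{n-n_0}$.
\item Suppose that $h_*$ is not unstable. Let $\xi\in O$, and let $g$ be a probability measure with $\varrho:=\|g-w_\lambda(\xi)\|_r\leq\ve$. Then there is $\xi'\in\bV^c$ with $\|\xi'-\xi\|_1\leq C\varrho$ such that
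\[
\|\tL_\lambda^n(g)-w_\lambda(f_\lambda^n(\xi'))\|_0\leq C\gamma^n\varrho
\]
as long as $\xi',\dots,f_\lambda^n(\xi')\in O$.
\end{enumerate}
\end{theorem}
The proof is given in Section \ref{sec:local}. The theorem transfers to $\tL_\lambda$ the finite dimensional theory of saddle-node, period doubling, Neimark--Sacker and higher codimension bifurcations, together with the stability of the bifurcating objects.

\begin{remark}
The proof uses only that $(\lambda,h)\mapsto\bK_\lambda h$ is $\cC^k$ on $\bR^p\times\cB_0$, with compact derivative. Theorem \ref{thm:local} therefore holds also when the field is a smooth nonlinear function of finitely many averages of $h$.
\end{remark}

We turn to the whole diagram of the family $\nu K$, $0\leq\nu\leq\nu_*$. Let $U\subset E$ be an open set of admissible fields. Let $\fK$ be the set of kernels for which the compact convex set
\[
C_K=\{\nu\bK\mu\;:\;0\leq\nu\leq\nu_*,\ \mu\text{ a probability measure}\}
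\]
is contained in $U$. It is open in $\cC^{\bar r}(\bT^d,E)$. Through $h=H(a)$, the invariant measures correspond bijectively to the points of
\[
Z_K=\{(\nu,a)\in[0,\nu_*]\times U\;:\;a=\nu\bK H(a)\}.
\]
A \emph{turning point} is a point near which $Z_K$ is a regular $\cC^2$ curve $(\nu(s),a(s))$ with $\nu'(0)=0$ and $\nu''(0)\neq0$.

\begin{theorem}[Global]\label{thm:global}
\begin{enumerate}[\upshape(a)]
\item For every $K\in\fK$, the set $Z_K$ is compact and contains a connected set joining $\nu=0$ to $\nu=\nu_*$. If it has a turning point over $\nu_0\in(0,\nu_*)$, then there are at least three invariant measures for all $\nu$ near $\nu_0$ on one side.
\item For $K$ in an open and dense subset of $\fK$ the following holds.
\begin{enumerate}[\upshape(i)]
\item $Z_K$ is a finite disjoint union of $\cC^k$ closed curves and $\cC^k$ arcs with endpoints over $\{0,\nu_*\}$.
\item All but finitely many of its points are hyperbolic. At each of the others, the spectrum of $\cD$ on the unit circle is a simple eigenvalue $1$, a simple eigenvalue $-1$, or a pair of simple nonreal eigenvalues. Their modulus crosses $1$ with nonzero speed along $Z_K$. The eigenvalue $1$ occurs exactly at the turning points.
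\item For every $\nu$ there are finitely many invariant measures. If there is no turning point over $\nu$, their number is odd, say $2j+1$, and at least $j$ of them are unstable.
\end{enumerate}
\end{enumerate}
\end{theorem}
The proof is given in Section \ref{sec:global}. We do not claim that the cubic coefficients at the period doubling and Neimark--Sacker points are generically nonzero. Theorem \ref{thm:local} applies at those points whatever their value.

\begin{remark}
For the model \eqref{eq:rankone}, put $a=t\beta$ and $\psi(t)=\int\alpha H(t\beta)$. Then $Z_K=\{t=\nu\psi(t)\}$, and the hypotheses (H1)--(H3) of \cite{BL} say that $\psi\psi''\neq0$ at the solutions with $\nu\psi'=1$. In other words, those solutions are turning points. By (b), this holds for an open and dense set of $\alpha$.
\end{remark}

Our last general result identifies the physical measures. Let $\cP$ be the set of strictly positive $\cC^\infty$ probability densities, with the $\cC^\infty$ topology. The following is equivalent to the definition introduced in \cite{BL}.

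\begin{definition}
A measure $h$ is \emph{physical} if $\tL_K^n(g)\to h$ weakly, uniformly for $g$ in some nonempty open subset of $\cP$.
\end{definition}

\begin{theorem}\label{thm:physical}
Suppose that $K$ is $\cC^\infty$ on $\bT^d\times\bT^d$ and that $T_{\bK\mu}$ is a local diffeomorphism for every probability measure $\mu$. Let $h_*$ be an invariant measure with admissible field, and let $f=f_0$ and $O$ be those constructed in Theorem \ref{thm:local}. Then $h_*$ is physical if and only if both of the following hold:
\begin{enumerate}[\upshape(i)]
\item $h_*$ is not unstable;
\item there is a nonempty open set $W\subset O$ whose iterates under $f$ stay in $O$ and converge uniformly to $0$.
\end{enumerate}
If $h_*$ is unstable, then the set of $g\in\cP$ with $\tL_K^n(g)\to h_*$ is meager in $\cP$.
\end{theorem}
The proof is given in Section \ref{sec:physical}. For hyperbolic $h_*$, condition (ii) is trivially satisfied. Suppose instead that (i) holds, $\dim\bV^c=1$ and $f(\xi)=\xi+c\xi^j+o(\xi^j)$ with $j\geq2$, $c\neq0$. Then $h_*$ is physical exactly when $j$ is even or $c<0$. Thus a saddle-node with no unstable eigenvalue is physical, although it is not Lyapunov stable.

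\section{Regularity properties}\label{sec:regularity}
In this section $a_*$ is an admissible field and $\cL_*=\cL_{a_*}$. We write $\|\cdot\|_{i\to j}$ for the norm of $L(\cB_i,\cB_j)$, with the understanding that all indices lie between $0$ and $r$. The letter $C$ denotes constants that may change from line to line.

\subsection{Products of transfer operators}
For $b_1,\dots,b_j\in E$ set
\[
\cL_a^{(j)}[b_1,\dots,b_j]\phi=(-1)^j\sum_{l_1,\dots,l_j}\partial_{l_1}\cdots\partial_{l_j}\cL_a\big(b_1^{l_1}\cdots b_j^{l_j}\phi\big).
\]
By (A2) and (A3), this is bounded from $\cB_{i+j}$ to $\cB_i$, uniformly for $a$ in a ball around $a_*$ and $|b_1|,\dots,|b_j|\le1$. For $j\geq1$ its values have zero integral.

\begin{lemma}\label{lem:leibniz}
For $a$ and $a+b$ in this ball, and uniformly in the unit vectors $b_1,\dots,b_j$,
\begin{equation}\label{eq:taylor}
\begin{split}
\|\cL^{(j)}_{a+b}-\cL^{(j)}_a\|_{i+j+1\to i}&\leq C|b|,\\
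\|\cL^{(j)}_{a+b}-\cL^{(j)}_a-\cL_a^{(j+1)}[b,\cdot]\|_{i+j+2\to i}&\leq C|b|^2.
\end{split}
\end{equation}
The map $(a_1,\dots,a_n)\mapsto\cL_{a_1}\cdots\cL_{a_n}\in L(\cB_r,\cB_0)$ is $\cC^k$, and its derivatives are given by the Leibniz rule.
\end{lemma}
\begin{proof}
Differentiating $D^j\vf\circ T_{a+tb}$ in $t$, for $\vf\in\cC^\infty$, gives the identity of distributions
\[
\cL^{(j)}_{a+b}\phi-\cL^{(j)}_a\phi=\int_0^1\cL^{(j+1)}_{a+tb}[b,\cdot]\phi\,dt .
\]
If $\phi\in\cB_{i+j+1}$, the integrand is bounded in the separable space $\cB_i$. It is continuous when tested against smooth functions, and these separate the points of $\cB_i$. By Pettis' theorem \cite[Section 1.1]{ABHN} it is Bochner integrable, and the first estimate follows. Inserting the first estimate, with $j+1$ in place of $j$, in the integral gives the second.

Say that a family $M$ has order $j$ if it is bounded from $\cB_{i+j}$ to $\cB_i$ and satisfies \eqref{eq:taylor} with a formal derivative $M'$ bounded from $\cB_{i+j+1}$ to $\cB_i$. Let $\Delta$ denote the increment. The identity
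\[
\Delta(M_1M_2)-M_1'M_2-M_1M_2'=(\Delta M_1-M_1')M_2+M_1(\Delta M_2-M_2')+\Delta M_1\Delta M_2
\]
and its first order analogue show that orders add under composition. Hence the $j$-th Leibniz sum of the product has order $j$. As a map into $L(\cB_r,\cB_0)$ it is differentiable for $j\leq r-2$, with the next Leibniz sum as derivative, and it is Lipschitz for $j=r-1$.
\end{proof}

The next lemma is a standard consequence of the Lasota--Yorke inequality, in the spirit of \cite{KL}.

\begin{lemma}\label{lem:memory}
There are $\delta_0>0$ and $\theta\in(0,1)$ such that, whenever $|a_j-a_*|\leq2\delta_0$ for all $j$,
\[
\|\cL_{a_1}\cdots\cL_{a_n}\phi\|_i\leq C\theta^n\|\phi\|_i,\qquad\phi\in\bV_i,\ 1\leq i\leq r,\ n\geq0 .
\]
\end{lemma}
\begin{proof}
By (A3), $\cL_*$ is power bounded on $\cB_i$. By (A1), (A3) and Hennion's theorem \cite{He}, its essential spectral radius on $\cB_i$ is at most $\vartheta$. Eigenvectors in $\cB_i$ lie in $\cB_1$, so by (A4) the spectral radius of $\cL_*$ on $\bV_i$ is less than one.

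Fix $n$, take $\delta_0$ small, and split a product of $2n$ factors into two halves. Apply (A3) to both halves, and compare the half that acts first with $\cL_*^n$ by \eqref{eq:taylor}. For $\phi\in\bV_i$ this gives
\[
\|\cL_{a_1}\cdots\cL_{a_{2n}}\phi\|_i\leq\Big(2C_*^2\vartheta^n+C_*\|\cL_*^n|_{\bV_i}\|_{i\to i}+C_n\delta_0\Big)\|\phi\|_i .
\]
Choose $n$ and then $\delta_0$ so that the bracket is at most $1/2$, and iterate.
\end{proof}
In particular, $H(a)=\lim\cL_a^n1$ exists in $\cB_r$ for $|a-a_*|\leq2\delta_0$, and it is a probability measure. We write $h_*=H(a_*)$. If $T_{a_*}$ is a local diffeomorphism, we decrease $\delta_0$ so that all these $T_a$ are local diffeomorphisms too.

\subsection{The space of histories}
Fix $\eta\in(0,1)$ with $\eta^r>\theta$. Let $X$ be the Banach space of sequences $x=(\bb,\bphi)=(b_j,\phi_j)_{j\geq1}$ in $E\times\bV_r$, with norm
\[
\|x\|^2=\sum_{j\geq1}\eta^{2(j-1)}\big(|b_j|^2+\|\phi_j\|_r^2\big).
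\]
The subspace $X_0=\{\bphi=0\}$ is a Hilbert space. The entry $b_j$ records the deviation of the mean field from $a_*$ at time $-j$, and the entries $\phi_j$ serve to record initial conditions. Let $\sigma(x_1,x_2,\dots)=(0,x_1,x_2,\dots)$, so that $\|\sigma\|=\eta$. Let $J(b,\phi)=((b,\phi),0,0,\dots)$.

Fix a smooth $\zeta:\bR_+\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[4,\infty)$. Set $\chi(b)=a_*+\zeta(|b|^2/\delta_0^2)\,b$. Then $|\chi(b)-a_*|\leq2\delta_0$ for all $b$, and $\chi(b)=a_*+b$ for $|b|\leq\delta_0$. For any kernel $K$ define
\begin{align}
\pi(x)&=h_*+\sum_{n\geq1}\cL_{\chi(b_1)}\cdots\cL_{\chi(b_{n-1})}\big(\cL_{\chi(b_n)}h_*-h_*+\phi_n\big),\label{eq:pi}\\
F_K(x)&=\sigma x+J\big(\bK\pi(x)-a_*,\,0\big).\label{eq:F}
\end{align}

\begin{proposition}\label{prop:lift}
The series \eqref{eq:pi} converges in $\cB_r$. The map $\pi:X\to\cB_0$ is $\cC^k$, with derivatives bounded on bounded sets. Hence $F_K(x)\in X$ is $\cC^k$ in $(K,x)$. Moreover:
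\begin{enumerate}[\upshape(a)]
\item $\pi(0)=h_*$ and $\pi(x+J(0,\phi))=\pi(x)+\phi$.
\item For $x\in X_0$ we have $\pi(x)=\lim_n\cL_{\chi(b_1)}\cdots\cL_{\chi(b_n)}1$ in $\cB_r$. In particular $\pi(x)$ is a probability measure.
\item Let $g_j=\tL_K^j(\pi(x))$ and $a_j=\bK g_j$. If $|a_j-a_*|\leq\delta_0$ for $0\le j<n$, then $\pi(F_K^n(x))=g_n$ and
\begin{equation}\label{eq:liftbound}
\|F_K^n(x)\|\leq\eta^n\|x\|+\sum_{j<n}\eta^{n-1-j}|a_j-a_*| .
\end{equation}
\end{enumerate}
\end{proposition}
\begin{proof}
The last bracket in \eqref{eq:pi} lies in $\bV_r$ and has norm at most $C+\eta^{-n}\|x\|$. Lemma \ref{lem:memory} gives the convergence.

By Lemma \ref{lem:leibniz}, the $n$-th term is a $\cC^k$ function of $x$ with values in $\cB_0$. Its derivative of order $j\leq k$ is a sum of at most $Cn^j$ products. In each product, at most $j$ factors are differentiated, and they lose at most $j$ indices in total. The remaining factors form at most $j+1$ blocks. Each block acts on some $\bV_i$ with $i\geq r-j\geq1$, so Lemma \ref{lem:memory} applies to it. The first $n$ coordinates of a unit vector of $X$ have size at most $\eta^{-n}$, and the derivatives of $\chi$ are bounded. The derivative is thus bounded by
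\[
Cn^j\theta^n\eta^{-(j+1)n}(1+\|x\|).
\]
This is summable, because $j+1\leq r$ and $\theta<\eta^r$. The smoothness follows.

Item (a) is immediate. For $x\in X_0$ the series telescopes to $\lim\cL_{\chi(b_1)}\cdots\cL_{\chi(b_n)}h_*$, and by Lemma \ref{lem:memory} we may replace $h_*$ by $1$. This is (b). Finally, \eqref{eq:pi} gives $\pi(\sigma x+J(b,0))=\cL_{\chi(b)}\pi(x)$. Hence $\pi(F_K(x))=\tL_K(\pi(x))$ whenever $|\bK\pi(x)-a_*|\leq\delta_0$, and (c) follows by induction.
\end{proof}

For $|a-a_*|<\delta_0$ let $x_a\in X_0$ be the constant history $b_j=a-a_*$. Then $\pi(x_a)=H(a)$, so $H$ is $\cC^k$ near $a_*$. Moreover, $x_a$ is a fixed point of $F_K$ exactly when $H(a)$ is an invariant measure with field $a$. In that case let $P$ and $\cD$ be as in \eqref{eq:D}, and put $\Gamma=D\pi(x_a)$, $A=DF_K(x_a)$. Differentiating \eqref{eq:pi} term by term gives
\begin{equation}\label{eq:Gamma}
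\Gamma x=\sum_{j\geq1}\cL_a^{j-1}(Pb_j+\phi_j),\qquad A=\sigma+J(\bK\Gamma,0),
\end{equation}
and $\Gamma\in L(X,\bV_1)$. Spectra always refer to complexifications.

\begin{lemma}\label{lem:spectrum}
We have $\Gamma A=\cD\Gamma$. In $\{|z|>\eta\}$ the spectra of $A$ and $\cD$ coincide and consist of isolated eigenvalues of finite multiplicity. The corresponding generalized eigenspaces of $A$ lie in $X_0$, and $\Gamma$ maps them isomorphically onto those of $\cD$. A number $z$ with $|z|>\eta$ is an eigenvalue if and only if $\Id-\Xi(z)$ is not invertible, where
\[
\Xi(z)=\bK(z-\cL_a)^{-1}P\in L(E,E).
\]
Finally, $\Xi(1)=\bK\,DH(a)$.
\end{lemma}
\begin{proof}
The identities $\Gamma\sigma=\cL_a\Gamma$ and $\Gamma J(b,0)=Pb$ give $\Gamma A=\cD\Gamma$. The operators $A$ and $\cD$ are compact perturbations of $\sigma$ and $\cL_a|_{\bV_1}$, whose spectral radii are at most $\eta$. By the analytic Fredholm theorem, their spectra in $\{|z|>\eta\}$ are discrete and of finite multiplicity.

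On the invariant subspace $\ker\Gamma$ we have $A=\sigma$. So $\Gamma$ is injective on each generalized eigenspace in question. Conversely, let $y$ lie in a generalized eigenspace of $\cD$ with $|z|>\eta$. Then $x(y)=(\bK\cD^{-j}y,0)_{j\geq1}$ belongs to $X_0$, and
\[
\Gamma x(y)=\sum_{j\geq1}\cL_a^{j-1}(\cD-\cL_a)\cD^{-j}y=y,\qquad Ax(y)=x(\cD y).
\]
This proves surjectivity. The criterion follows from the factorization
\[
z-\cD=(z-\cL_a)\big(\Id-(z-\cL_a)^{-1}P\bK\big).
\]
The last formula is \eqref{eq:Gamma} evaluated on constant sequences.
\end{proof}
Consequently, $\Gamma$ intertwines the spectral projections of $A$ and $\cD$ associated with eigenvalues in $\{|z|>\eta\}$. The generalized eigenvectors of $A$ with $|z|\geq1$ are the sequences of the form $z^{-j}$ times a polynomial in $j$ that solve a linear recursion with coefficients $\bK\cL_a^{j-1}P$. Hence these eigenvalues and their multiplicities do not depend on the choice of the spaces $\cB_i$ or of $\eta$.

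\section{Characterization of invariant measures}\label{sec:invariant}
\subsection{The local theory}\label{sec:local}
\begin{proof}[Proof of Theorem \ref{thm:local}]
We use the objects of Section \ref{sec:regularity} at $a_*$. On $\bX=\bR^p\times X$ let $\bF(\lambda,x)=(\lambda,F_{K_\lambda}(x))$ and $\bA=D\bF(0)$. Note that $\bF(0)=0$. The spectrum of $\bA$ is contained in that of $A$ together with $1$. Choose $\gamma\in(\eta,1)$ so that the spectrum of $\bA$ in $\{\gamma\leq|z|\leq\gamma^{-1}\}$ lies on the unit circle. Define $\widehat\bF=\bA+\cR$, where
\[
\cR(\lambda,\bb,\bphi)=\zeta\Big(\frac{|\lambda|^2+\|\bb\|^2}{\delta^2}\Big)\,\zeta\Big(\frac{\|\bphi\|^2}{\delta^2}\Big)\,(\bF-\bA)(\lambda,\bb,\bphi).
\]
Since $k\geq2$, the map $\cR$ is bounded and has Lipschitz constant at most $C\delta$. On the Hilbert space $\bR^p\times X_0$ it is $\cC^k$ with bounded derivatives. It affects only the coordinate $b_1$, and $\widehat\bF=\bF$ on the ball $B_\delta$ of radius $\delta$. Fix $\delta$ so small that Appendix \ref{sec:appendix} applies and that $|\bK_\lambda\pi(x)-a_*|\leq\delta_0$ on $B_\delta$.

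Let $W^c$ be the center manifold of $\widehat\bF$, as defined in the Appendix. Along a two-sided orbit, the $\bphi$ components satisfy $\bphi^{(0)}=\sigma^n\bphi^{(-n)}$. Since $\eta<\gamma$, this forces $W^c\subset\bR^p\times X_0$. Theorem \ref{thm:cm}, applied on this subspace, shows that $W^c$ is a $\cC^k$ graph over the center space of $\bA$.

Let $\Pi^c$ be the spectral projection of $\cD$ onto $\bV^c$. By Lemma \ref{lem:spectrum}, the map $(\lambda,x)\mapsto(\lambda,\Pi^c\Gamma x)$ is onto $\bR^p\times\bV^c$, and its kernel is the hyperbolic space of $\bA$. It is therefore a global chart of $W^c$. Denote its inverse by $(\lambda,\xi)\mapsto(\lambda,\bw_\lambda(\xi))$, and define $f_\lambda$ and $w_\lambda$ by
\[
\widehat\bF(\lambda,\bw_\lambda(\xi))=\big(\lambda,\bw_\lambda(f_\lambda(\xi))\big),\qquad w_\lambda=\pi\circ\bw_\lambda .
\]
The derivative $D\bw_0(0)$ is the inverse of $\Gamma$ on the center space of $A$. This gives the values of $Dw_0(0)$ and $Df_0(0)$. Choose $O$ and $\ve$ so that, for $|\lambda|<\ve$, the map $w_\lambda$ is an embedding on $O$ and $(\lambda,\bw_\lambda(O))\subset B_{\delta/2}$. Then (a) follows from Proposition \ref{prop:lift}. Below we decrease $\ve$, keeping $O$ fixed.

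(b) Let $a_n=\bK_\lambda g_n$ and $x_n=(a_{n-j}-a_*,0)_{j\geq1}$. We have $g_n=\cL_{a_{n-1}}\cdots\cL_{a_{n-j}}g_{n-j}$ for every $j$, and the $g_{n-j}-1$ are bounded in $\bV_1$. Lemma \ref{lem:memory} and Proposition \ref{prop:lift}(b) give $\pi(x_n)=g_n$. Hence $x_{n+1}=F_{K_\lambda}(x_n)$. Since $\|x_n\|\leq C\ve$, the sequence $(\lambda,x_n)$ is a bounded two-sided orbit of $\widehat\bF$. It therefore lies in $W^c$, and its coordinates lie in $O$.

(c) Let $x_0=J(0,g_0-h_*)$ and $x_n=F_{K_\lambda}^n(x_0)$. Then $\pi(x_n)=g_n$, and by \eqref{eq:liftbound} there is $n_0$ such that $\|x_n\|\leq C\ve$ for $n\geq n_0$. From then on $(\lambda,x_n)$ is a bounded orbit of $\widehat\bF$. Lemma \ref{lem:shadow}, with $y=0$, gives an orbit in $W^c$ at distance at most $C\ve\gamma^{n-n_0}$ from it. This orbit has the same $\lambda$, because $\lambda$ is constant along orbits, and its coordinates lie in $O$. Now apply $\pi$, which is Lipschitz on bounded sets.

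(d) Let $y=(\lambda,\bw_\lambda(\xi))$ and $u=y+(0,J(0,g-w_\lambda(\xi)))$. The $X$ component of $u$ is mapped to $g$ by $\pi$, and $\|u-y\|=\varrho$. The spectral radius of $\bA$ is at most one and $\cR$ is bounded, so $\|\widehat\bF^n(u)\|=O(\gamma^{-n})$. Lemma \ref{lem:shadow} gives $\xi'$ with
\[
\big\|\widehat\bF^n(u)-\big(\lambda,\bw_\lambda(f_\lambda^n(\xi'))\big)\big\|\leq C\gamma^n\varrho\qquad(n\geq0).
\]
The case $n=0$ bounds $\xi'-\xi$. As long as the iterates of $\xi'$ stay in $O$, those of $u$ stay in $B_\delta$, so they project to the orbit of $g$. Applying $\pi$ concludes the proof.
\end{proof}

\subsection{The global theory}\label{sec:global}
Set $\Psi(K,\nu,a)=a-\nu\bK H(a)$. This map is $\cC^k$, and $\partial_a\Psi$ is a compact perturbation of the identity. At a zero of $\Psi$ we have $\partial_a\Psi=\Id-\Xi(1)$, where $\Xi$ is computed for the kernel $\nu K$.

\begin{proof}[Proof of Theorem \ref{thm:global}(a)]
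Let $U'$ be a bounded open neighborhood of $C_K$ with closure in $U$. The map $(\nu,a)\mapsto\nu\bK H(a)$ is continuous and takes values in the compact set $C_K$. Hence $Z_K$ is compact. The Leray--Schauder degree of $\Psi(K,\nu,\cdot)$ on $U'$ is independent of $\nu$, and it equals $1$, its value at $\nu=0$. The continuation theorem \cite{LS} gives the connected set.

Let $(\nu_0,a_0)$ be a turning point and $B$ a small ball around $a_0$. For $\nu$ near $\nu_0$ there are no zeros on $\partial B$. There are no zeros in $B$ on one side of $\nu_0$, and there are two on the other. The degree on $B$ is thus $0$ on both sides, so there is a further zero outside $B$.
\end{proof}

For part (b), consider
\[
\cZ=\{(K,\nu,a)\in\fK\times(0,\infty)\times U\;:\;\Psi(K,\nu,a)=0\}.
\]
Adding to $K$ a field $b$ independent of $y$ changes $\Psi$ by $-\nu b$. So $\cZ$ is a separable $\cC^k$ Banach manifold. The projection $\fp:\cZ\to\fK$ is Fredholm of index $1$, and its regular points are those at which $D_{(\nu,a)}\Psi$ is onto.

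Fix $q_0=(K_0,\nu_0,a_*)\in\cZ$ and use the space of histories at $a_*$. For $q=(K,\nu,a)\in\cZ$ near $q_0$, the operator $A(q)=DF_{\nu K}(x_a)$ is a $\cC^1$ function of $q$. Let $X^c$ be the center space of $A=A(q_0)$, with spectral projection $\Pi^c_A$. The eigenvalues of $A(q)$ near the unit circle have a spectral subspace, which $\Pi^c_A$ identifies with $X^c$. In this way $A(q)$ induces a $\cC^1$ family $M(q)\in\End(X^c)$, which carries all the eigenvalues of $A(q)$ of modulus one. It satisfies
\[
M(q_0)=A|_{X^c},\qquad DM(q_0)=\Pi^c_A\,DA(q_0)|_{X^c}.
\]

\begin{lemma}\label{lem:versal}
Near $q_0$, the map $M$ is transversal to every conjugacy class in $\End(X^c)$.
\end{lemma}
\begin{proof}
We must show that the range of $DM(q)$ and the commutators $[Y,M(q)]$ span $\End(X^c)$. This is an open condition, so it suffices to check it at $q_0$. Write $M=M(q_0)$.

By Lemma \ref{lem:spectrum}, $\Gamma$ maps $X^c$ injectively into the distributions of zero integral, whereas $\int h_*=1$. So for any linear map $B:X^c\to E$ there is a kernel $\dot K=\sum_iu_i\vf_i(y)$, with $u_i\in E$ and $\vf_i\in\cC^\infty$, such that
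\[
\dot\bK h_*=0,\qquad\nu_0\dot\bK\Gamma|_{X^c}=B .
\]
The curve $(K_0+t\dot K,\nu_0,a_*)$ lies in $\cZ$. By \eqref{eq:Gamma}, the derivative of $M$ along it is $\Pi^c_AJ(B,0)$.

Suppose that $R\in\End(X^c)$ annihilates all these derivatives and all the commutators under the trace pairing. Then $RM=MR$, and $Q=R\Pi^c_A$ vanishes on $J(E\times\{0\})$. By \eqref{eq:Gamma} we get $Q\sigma=QA=MQ$, so $Q=M^{-n}Q\sigma^n$ for all $n$. Now $\|M^{-n}\|$ grows at most polynomially, while $\|\sigma^n\|\leq\eta^n$. Hence $Q=0$ and $R=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:global}(b)]
\emph{Step 1: transversality.} Let $\Sigma_1\subset\End(X^c)$ be the set of matrices whose spectrum on the unit circle is one simple real eigenvalue or one pair of simple nonreal eigenvalues. It is a smooth hypersurface, defined locally by the equation $|z|=1$ for the eigenvalue in question.

Let $\Sigma_2$ be the set of all other nonhyperbolic matrices. It is semialgebraic and invariant under conjugation. Its characteristic polynomials have, on the unit circle, two real roots, or a real root and a nonreal pair, or two nonreal pairs, counted with multiplicity. These polynomials form a set of codimension at least two. Each fiber of the characteristic polynomial is a finite union of conjugacy classes, of codimension at least $\dim X^c$. So $\Sigma_2$ has codimension at least two. Removing successively the regular loci of top dimension, we write it as a finite union of conjugation invariant submanifolds of codimension at least two.

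By Lemma \ref{lem:versal}, the preimage under $M$ of any of these submanifolds, or of $\Sigma_1$, is a $\cC^1$ submanifold of $\cZ$ of the same codimension $c$. On it $\fp$ is Fredholm of index $1-c\leq0$. Countably many of the neighborhoods of Lemma \ref{lem:versal} cover $\cZ$.

The Sard--Smale theorem \cite{Sm} states that a $\cC^j$ Fredholm map between separable Banach manifolds has a residual set of regular values if $j\geq1$ and $j$ exceeds the index. Since $k\geq2$, a residual set of kernels $K$ are regular values of $\fp$ and of all these restrictions. For such $K$, at every point of $Z_K$,
\begin{equation}\label{eq:good}
\parbox{0.8\textwidth}{$D_{(\nu,a)}\Psi$ is onto, and either the point is hyperbolic, or $M\in\Sigma_1$ and $M$ crosses $\Sigma_1$ transversally along the curve $\{\Psi(K,\cdot,\cdot)=0\}$.}
\end{equation}
For $\nu>0$ this is the meaning of regularity. At $\nu=0$ it holds because $\partial_a\Psi=\Id$ and $\cD=\cL_0$.

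By \eqref{eq:good} the nonhyperbolic points are isolated, hence finite in number. Replacing $K$ by $tK$, with $t<1$ close to $1$, we can also arrange that none of them lies over $\nu_*$. So the kernels that satisfy \eqref{eq:good} on $Z_K$, and have only hyperbolic points over $\nu_*$, are dense.

They also form an open set. Indeed, both conditions are open among the zeros of $\Psi$. Moreover, if $K_n\to K$, then any sequence of points of $Z_{K_n}$ has a subsequence converging to a point of $Z_K$, by the compactness of $C_K$. From now on $K$ is such a kernel.

\emph{Step 2: the curves.} If $1$ is not an eigenvalue at a point of $Z_K$, then $\partial_a\Psi$ is invertible there and $\nu$ is a local coordinate. This is the case over $0$ and $\nu_*$. Hence $Z_K$ is a compact $\cC^k$ manifold of dimension one, with boundary over $\{0,\nu_*\}$. This proves (i).

Suppose that $1$ is an eigenvalue at the point $s=0$ of a regular parametrization $(\nu(s),a(s))$. Then $\partial_a\Psi$ has a kernel, while $\ker D_{(\nu,a)}\Psi$ is one dimensional. So $\nu'(0)=0$. Let $x(s)=x_{a(s)}$. Let $z(s)$ be the simple eigenvalue of $A(s)$ near $1$, and $l(s)$ a continuous choice of left eigenvector. Differentiate $F_{\nu(s)K}(x(s))=x(s)$ and apply $l(s)$:
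\[
(z(s)-1)\,l(s)x'(s)=-\nu'(s)\,l(s)J\big(\bK H(a(s)),0\big).
\]
The vector $x'(0)\neq0$ is an eigenvector for the simple eigenvalue $1$, so $l(0)x'(0)\neq0$. By \eqref{eq:good}, $z'(0)\neq0$. Dividing by $s$ and letting $s\to0$ shows that $\nu''(0)\neq0$. This proves (ii).

\emph{Step 3: counting.} By Step 2, each fiber of $Z_K$ over $\nu$ is discrete, hence finite. If it contains no turning point, each of its points has index $\pm1$, equal to the degree of $\Id-\Xi(1)$. The indices add up to $1$. So there are $2j+1$ points, and $j$ of them have index $-1$.

If $\cD$ has no eigenvalue in $[1,\infty)$, then $\Id-\Xi(z)$, $z\in[1,\infty]$, is a homotopy to $\Id$ through invertible compact perturbations of $\Id$. The index is then $+1$. Hence each point of index $-1$ has a real eigenvalue larger than one.
\end{proof}

\section{Local stability and physical measures}\label{sec:physical}
In this section $K$ satisfies the hypotheses of Theorem \ref{thm:physical}, and we write $\tL=\tL_K$, $F=F_K$. Local diffeomorphisms of the torus are covering maps, so $\tL(\cP)\subset\cP$.

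No physical measure is lost by restricting attention to invariant measures in our sense. Indeed, suppose that $g\in\cP$, that $\tL^n(g)\to h$ weakly, and that $a_*=\bK h$ is admissible. Lift a late iterate of $g$ by Proposition \ref{prop:lift}(a). By \eqref{eq:liftbound} the lifted orbit tends to $0$, so $h=\pi(0)=H(a_*)$.

To prove that our criterion is necessary, we must exclude that $\tL$ collapses an open set into the stable manifold of $h_*$. This is the purpose of the next lemma.

\begin{lemma}\label{lem:open}
The image under $\tL$ of a nonempty open subset of $\cP$ contains a nonempty open subset of $\cP$.
\end{lemma}
\begin{proof}
For a probability measure $\mu$, define a compact operator on $\cC^1(\bT^d,\bR^d)$ by
\[
M_\mu b=\int\partial_yK(\cdot,y)\,\big(DT_{\bK\mu}(y)\big)^{-1}b(y)\,\mu(dy).
\]
It depends continuously in norm on $\mu$ in the weak topology, because the unit ball of $\cC^1$ is relatively compact in $\cC^0$.

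\emph{Step 1: $\Id+M_g$ is invertible for a dense set of $g\in\cP$.} The map $y\mapsto T(y)+K(y,y)$ is homotopic to the covering $T_{\bK\mu}$, so it has nonzero degree. Its Jacobian therefore does not vanish at some point $y$. Let $B=DT(y)+\partial_xK(y,y)$. For the Dirac mass at $y$ we have $M_{\delta_y}b=\partial_yK(\cdot,y)B^{-1}b(y)$. So $\Id+M_{\delta_y}$ is invertible if and only if $\det(B+\partial_yK(y,y))\neq0$, which is true by the choice of $y$. By continuity, $\Id+M_{g_1}$ is invertible for some $g_1\in\cP$.

Given $g\in\cP$, let $g_s=(1-s)g+sg_1$. The matrix $DT_{\bK g_s}(y)$ is affine in $s$ and invertible for $s\in[0,1]$. Hence $M_{g_s}$ is analytic in a complex neighborhood of $[0,1]$. By the analytic Fredholm theorem, $\Id+M_{g_s}$ is invertible for all but finitely many $s\in[0,1]$.

\emph{Step 2: if $\Id+M_{g_0}$ is invertible, each neighborhood of $g_0$ is mapped onto a neighborhood of $\tL(g_0)$.} Let $a_0=\bK g_0$ and $S=T_{a_0}$. For $a$ close to $a_0$ in $\cC^1$, the implicit function theorem gives a unique $\Phi_a$ close to the identity with $(T+a)\circ\Phi_a=S$. It is a diffeomorphism. The map $a\mapsto\Phi_a$ is continuously differentiable from $\cC^1$ to $\cC^0$, with derivative $b\mapsto-(DS)^{-1}b$ at $a_0$. For $\tilde g\in\cP$ near $g_0$, consider the equation
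\begin{equation}\label{eq:open}
a-\int K(\cdot,\Phi_a(y))\,\tilde g(y)\,dy=0 .
\end{equation}
The derivative of the left side in $a$, at $(a_0,g_0)$, is $\Id+M_{g_0}$. So there is a solution $a\in\cC^1$ depending continuously on $\tilde g$. By \eqref{eq:open} it is smooth, and it depends continuously on $\tilde g$ in $\cC^\infty$. The same then holds for $\Phi_a$ and for $g=(\Phi_a)_*\tilde g\in\cP$. Equation \eqref{eq:open} says that $\bK g=a$, so
\[
\tL(g)=(T_a\circ\Phi_a)_*\tilde g=\cL_{a_0}\tilde g .
\]
Finally, $\cL_{a_0}$ has the continuous right inverse $\psi\mapsto\psi\circ S\,|\det DS|/|\deg S|$ on $\cC^\infty$, and this inverse preserves integrals. Hence $\cL_{a_0}\tilde g$ covers a neighborhood of $\tL(g_0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:physical}]
We use the notation of Section \ref{sec:local} with $p=0$.

\emph{Sufficiency.} Take $\xi\in W$ and write $\bw(\xi)=(\bb,0)$. This point lies on a two-sided orbit of $\widehat\bF$. At each step, the new coordinate $b_1$ is a convex combination of $\bK\Gamma x$ and $\bK(\pi(x)-h_*)$. So all the $b_j$ belong to the range of $\bK$ and are smooth. The maps $T_{\chi(b_j)}$ are thus smooth coverings, and Proposition \ref{prop:lift}(b) shows that $w(\xi)$ is a limit in $\cB_r$ of elements of $\cP$.

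Therefore $\cA=\{g\in\cP:\|g-w(\xi)\|_r<\varrho\}$ is open and nonempty for every $\varrho>0$. For small $\varrho$, the point $\xi'$ given by Theorem \ref{thm:local}(d) lies in $W$ for every $g\in\cA$. Hence $\tL^n(g)\to h_*$ in $\cB_0$, and so weakly, uniformly on $\cA$.

\emph{Necessity.} If $h_*$ is unstable, let $\kappa=\gamma^{-1}$; otherwise let $\kappa=\gamma$. Let $\Pi$ and $\Pi_A$ be the spectral projections of $\cD$ and $A$ for $\{|z|>\kappa\}$. By density, there is a finite dimensional space $V$ of smooth functions with zero integral that $\Pi$ maps isomorphically onto the range of $\Pi$. Since $\Gamma\Pi_AJ(0,\phi)=\Pi\phi$, there is $c>0$ such that
\begin{equation}\label{eq:transverse}
\|\Pi_AJ(0,\phi)\|\geq c\,\|J(0,\phi)\|,\qquad\phi\in V .
\end{equation}
Let $\epsilon>0$ be small. The constants below do not depend on it. Suppose that, for some nonempty open $\cA\subset\cP$ and some $n_0$,
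\begin{equation}\label{eq:trapped}
|\bK\tL^n(g)-a_*|\leq\epsilon\qquad\text{for all }g\in\cA,\ n\geq n_0 .
\end{equation}
This is the case if $h_*$ is physical.

By Lemma \ref{lem:open}, $\tL^{n_0}(\cA)$ contains a nonempty open set $\cA_1$, which we may take bounded in $\cB_r$. Lift $g\in\cA_1$ to $J(0,g-h_*)$. By \eqref{eq:liftbound}, for $n_1$ large, every element of $\tL^{n_1}(\cA_1)$ has the form $\pi(x)$ with $\|x\|\leq C\epsilon$. By Lemma \ref{lem:open} again, we can choose such an $x$ with $\pi(x)$ in the interior of $\tL^{n_1}(\cA_1)$.

For $\phi$ in a small open ball $B\subset V$, set $x^\phi=x+J(0,\phi)$. Then $\pi(x^\phi)=\pi(x)+\phi\in\tL^{n_1}(\cA_1)$. By \eqref{eq:trapped} and \eqref{eq:liftbound},
\[
\|F^n(x^\phi)\|\leq C\epsilon\qquad\text{for all }n\geq0 .
\]
For $\phi\neq\phi'$ in $B$, the differences $v_n=F^n(x^\phi)-F^n(x^{\phi'})$ therefore satisfy $\|v_{n+1}-Av_n\|\leq C\epsilon\|v_n\|$. For small $\epsilon$, Lemma \ref{lem:cone} and \eqref{eq:transverse} give
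\begin{equation}\label{eq:separate}
\sup_{n\geq0}\kappa^{-n}\|v_n\|=\infty .
\end{equation}

If $h_*$ is unstable, then $V\neq\{0\}$ and $\kappa>1$, so \eqref{eq:separate} contradicts the boundedness of the orbits. Thus \eqref{eq:trapped} is impossible and $h_*$ is not physical. Moreover, for each $n_0$, the set of $g\in\cP$ that satisfy the inequality in \eqref{eq:trapped} for all $n\geq n_0$ is closed and has empty interior. These sets cover the basin of $h_*$, which is therefore meager.

Now let $h_*$ be physical, hence not unstable, and let $\cA$ be a set on which the convergence is uniform. Then $\dim V=\dim\bV^c$. By Lemma \ref{lem:shadow}, for each $\phi\in B$ there is a unique $\xi(\phi)\in\bV^c$ with
\begin{equation}\label{eq:phase}
\big\|F^n(x^\phi)-\bw\big(f^n(\xi(\phi))\big)\big\|\leq C\epsilon\gamma^n\qquad(n\geq0).
\end{equation}
In particular, all iterates of $\xi(\phi)$ lie in $O$. The map $\phi\mapsto\xi(\phi)$ is bounded. Its graph is closed, by \eqref{eq:phase} and uniqueness, so it is continuous. It is injective by \eqref{eq:separate}. By invariance of domain, $W=\xi(B)$ is open in $\bV^c$.

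The mean fields of the orbits starting in $\cA$ converge to $a_*$ uniformly. By \eqref{eq:liftbound}, $F^n(x^\phi)\to0$ uniformly on $B$. By \eqref{eq:phase}, $f^n\to0$ uniformly on $W$.
\end{proof}

\section{Examples}\label{sec:example}
We now show that the chaoticity of the units imposes no restriction on the macroscopic dynamics. Let $\ell,m\geq1$, $d=\ell m$ and $I=[-\frac15,\frac15]$. We divide the coordinates of $\bR^d$ and $\bT^d$ into $m$ blocks of length $\ell$. Let $G_\lambda:I^d\to(-\frac15,\frac15)^\ell$ be a smooth family of maps, with $\lambda$ in a closed ball, and set
\[
f_\lambda(b_1,\dots,b_m)=\big(G_\lambda(b),b_1,\dots,b_{m-1}\big).
\]
For $m=1$ this is an arbitrary smooth family of maps of a cube into its interior. For $\ell=1$ it is an arbitrary scalar recursion of order $m$. We consider the infinite system and the $N$ particle system
\begin{align}
x&\longmapsto T(x)+\Big(\int\alpha_\lambda h,0,\dots,0\Big),\label{eq:exinf}\\
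x^{(i)}&\longmapsto T(x^{(i)})+\Big(\frac1N\sum_{j=1}^N\alpha_\lambda(x^{(j)}),0,\dots,0\Big),\qquad1\leq i\leq N.\label{eq:exfin}
\end{align}
Here $E=\bR^\ell\times\{0\}$ consists of constant fields. For $\ell=1$ the coupling has rank one, as in \eqref{eq:rankone}.

\begin{theorem}\label{thm:universal}
There exist a smooth expanding map $T$ of $\bT^d$, a smooth family $\alpha_\lambda:\bT^d\to\bR^\ell$ and a smooth embedding $w:I^d\to\cP$ with the following properties.
\begin{enumerate}[\upshape(a)]
\item The nonlinear transfer operator of \eqref{eq:exinf} satisfies $\tL_\lambda\circ w=w\circ f_\lambda$.
\item The orbit of every $\cC^1$ probability density approaches $w(I^d)$ exponentially fast in $\cC^1$. The invariant measures are exactly the $w(b)$ with $f_\lambda(b)=b$.
\item For all $N$ and $\lambda$, the map \eqref{eq:exfin} is expanding, and hence has a unique physical measure.
\end{enumerate}
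If $G_\nu=\nu G$, $0\le\nu\le\nu_*$, then one can take $\alpha_\nu=\nu\alpha$.
\end{theorem}

\subsection{The macroscopic dynamics}
\begin{proof}[Proof of Theorem \ref{thm:universal}(a), (b)]
Extend $G_\lambda$ smoothly beyond $I^d$ and multiply it by a cutoff. We obtain a function supported in $(-\frac14,\frac14)^d$, equal to $G_\lambda$ on $I^d$, with values in a compact subset of $(-\frac15,\frac15)^\ell$. Extend it to $\bT^d$ so that it changes sign under translation by $\frac12$ in any one coordinate, and keep the name $G_\lambda$. Its Fourier coefficients $\widehat G_\lambda(\bn)$ vanish unless all entries of $\bn\in\bZ^d$ are odd.

Countably many rapidly decreasing sequences are dominated, up to constants, by a single positive nonincreasing one, and a root of such a sequence is again rapidly decreasing. So there is a positive, nonincreasing, rapidly decreasing sequence $(c_n)$ such that, for every multi-index $j$,
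\[
|\partial_\lambda^j\widehat G_\lambda(\bn)|\leq C_j\,c_{|\bn|}^{2d},\qquad|\bn|=\max_i|n_i| .
\]
After rescaling we may assume that $\sum_{n\in\bZ}c_{|n|}<1$. Define
\begin{gather*}
u(t)=1+\sum_{n\text{ odd}}c_{|n|}e^{2\pi int},\qquad w(b)(x)=\prod_{i=1}^du(x_i-b_i),\\
\alpha_\lambda(x)=\sum_{\bn}\frac{\widehat G_\lambda(\bn)}{c_{|n_1|}\cdots c_{|n_d|}}\,e^{2\pi i\bn\cdot x},
\end{gather*}
where the index $i$ in the product runs over scalar coordinates. The function $u$ is a smooth positive density. The map $w$ embeds $\bT^d$ in $\cP$, as one sees from the first Fourier coefficients of the marginals. The coefficients of $\partial_\lambda^j\alpha_\lambda$ are $O(c_{|\bn|}^d)$, so $\alpha_\lambda$ is a smooth real family. It depends linearly on $G_\lambda$ once $(c_n)$ is fixed. By construction,
\begin{equation}\label{eq:readout}
\int\alpha_\lambda\,w(b)=G_\lambda(b),\qquad b\in\bT^d .
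\end{equation}

Let $\rho$ be the circle diffeomorphism with $\rho^{-1}(t)=\int_0^tu$. It sends Lebesgue measure to $u$. For a large even integer $q$, let $\tau(t)=\rho(qt)$, acting coordinatewise on blocks, and put
\[
T(x_1,\dots,x_m)=(\tau(x_m),x_1,\dots,x_{m-1}).
\]
Note that $u$, $\rho$ and $\alpha_\lambda$ do not depend on $q$. The transfer operator of $t\mapsto qt$ annihilates all odd Fourier modes. So $\tau$ sends every translate of $u$ to $u$, and therefore
\begin{equation}\label{eq:shift}
\cL_a\,w(b_1,\dots,b_m)=w(a,b_1,\dots,b_{m-1}),\qquad a\in\bR^\ell .
\end{equation}
Together with \eqref{eq:readout}, this proves (a).

A composition of $m$ maps $T_a$ acts on each scalar coordinate as $\tau$ followed by a translation. The transfer operator of $x\mapsto qx$ divides the sup norm of the gradient by at least $q$. So it has norm at most $C/q$ on the $\cC^1$ functions with zero integral. For large $q$, every product of $m$ operators $\cL_a$ thus has norm at most $1/2$ on these functions.

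Let $g_n$ be an orbit, with mean fields $a_n$. Apply the same operators $\cL_{a_n}$ to $w(0)$ and use \eqref{eq:shift}. We obtain
\[
\|g_n-w(a_{n-1},\dots,a_{n-m})\|_{\cC^1}\leq C\,2^{-n/m}\qquad(n\geq m).
\]
By \eqref{eq:readout}, $a_n-G_\lambda(a_{n-1},\dots,a_{n-m})\to0$, so $a_n\in I^\ell$ for all large $n$. The same contraction gives $H(a)=w(a,\dots,a)$. Hence the invariant measures correspond to the solutions of $a=G_\lambda(a,\dots,a)$, all of which lie in $I^\ell$. This proves (b).
\end{proof}

\subsection{Phase transitions}
\begin{proof}[Proof of Theorem \ref{thm:universal}(c)]
On the tangent space of $\bT^{dN}$ use the norm $\|v\|=\max_{i,s}2^s|v_s^{(i)}|_\infty$, where $i$ labels particles and $s\in\{1,\dots,m\}$ labels blocks. Let $v'$ be the image of $v$ under the differential of \eqref{eq:exfin}.

If the maximum is attained at some $s<m$, that block is moved unchanged to position $s+1$, so $\|v'\|\geq2\|v\|$. If it is attained at $s=m$, the first block of the same particle gives
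\[
\|v'\|\geq2\big(2^{-m}q\min\rho'-C\big)\|v\| .
\]
Here $C$ depends only on $d$ and $\sup_\lambda\|\alpha_\lambda\|_{\cC^1}$. For large $q$ we get $\|v'\|\geq2\|v\|$ in both cases, for every $N$. The same computation without the coupling shows that all the maps $T_a$ are expanding. By \cite{KS}, a smooth expanding map has an ergodic invariant probability measure equivalent to Lebesgue, which is then its only physical measure.
\end{proof}

We end with some consequences for the rank one model \eqref{eq:rankone}. In all of them the finite systems have a unique physical measure, so the phenomena belong to the infinite system alone.

First let $d=1$ and $\beta\equiv1$. The bifurcation diagram is $\{(\nu,t):t=\nu G(t)\}$, where $G$ is any smooth function on $I$ with $\nu_*|G|<\frac15$. At a solution we have $Pb=-b\,\partial_xw(t)$ and $\cL_aP=0$. By \eqref{eq:readout}, it follows that $\Xi(z)=\nu G'(t)/z$.
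\begin{enumerate}[\upshape(1)]
\item Let $Y$ be any nonempty compact subset of the interior of $I$. Take $G(t)=t+v(t)$, where $v$ is small, vanishes exactly on $Y$, and is positive to the left of $Y$ and negative to the right. At $\nu=1$ the set of invariant measures is $w(Y)$. It can thus be a Cantor set or an interval.
\item Choose instead $v$ with $-1<v'<0$ at infinitely many of its zeros. By Theorem \ref{thm:physical}, there are infinitely many physical measures at $\nu=1$. This example and the previous one show that Theorem \ref{thm:global}(b) cannot hold for all kernels.
\item Take $G(t)=t(1-10t)$ on $[0,\frac1{10}]$, extended so that $|G|<\frac1{20}$. For $0\le\nu\le4$, the operator $\tL_\nu$ has an invariant arc on which it is smoothly conjugate to the logistic map $s\mapsto\nu s(1-s)$. It therefore undergoes a period doubling cascade, and it has positive topological entropy at $\nu=4$.
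\end{enumerate}
Finally, for $\ell=1$ and $m=2$, a rescaling realizes any compact piece of the H\'enon family, with its homoclinic tangencies. This gives rigorous examples of the kind of nonhyperbolic macroscopic dynamics found numerically in \cite{Wo}. The construction uses noninvertibility, and we do not know whether an exact realization is possible with Anosov units.

\appendix
\section{Center manifolds and shadowing}\label{sec:appendix}
Let $\bX$ be a real Banach space, $\bA\in L(\bX,\bX)$ and $\gamma\in(0,1)$. Assume that the spectrum of $\bA$ in $\{\gamma\leq|z|\leq\gamma^{-1}\}$ consists of finitely many eigenvalues of finite multiplicity and modulus one. Let $\bX=\bX^c\oplus\bX^h$ be the associated splitting. Let $\widehat\bF=\bA+\cR$, where $\cR(0)=0$ and $\cR$ is bounded and Lipschitz. The Lipschitz constant is assumed small in terms of $\bA$, $\gamma$ and $k$. Define $W^c$ as the set of points $y_0$ that lie on a two-sided orbit $(y_n)_{n\in\bZ}$ of $\widehat\bF$ with $\sup_n\gamma^{|n|}\|y_n\|<\infty$. Clearly $\widehat\bF(W^c)=W^c$.

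We use the center manifold theorem in the following standard form; see \cite[Section 5]{HPS} and \cite{FHW}. Invertibility of $\bA$ is not required.

\begin{theorem}\label{thm:cm}
If $\cR$ is $\cC^k$, with bounded derivatives and $D\cR(0)=0$, then $W^c$ is the graph of a $\cC^k$ map $\bX^c\to\bX^h$ that vanishes at $0$ together with its derivative.
\end{theorem}

The next two lemmas need only the Lipschitz assumption. They are classical Lyapunov--Perron arguments (compare \cite{Va}), and we include the proofs.

Let $\kappa\in\{\gamma,\gamma^{-1}\}$, and let $\Pi_+$, $\Pi_-$ be the spectral projections for $\{|z|>\kappa\}$ and $\{|z|<\kappa\}$. Consider the space of two-sided sequences with norm $\|v\|_\kappa=\sup_n\kappa^{-n}\|v_n\|$. On it, the operator $(Sv)_n=v_{n+1}-\bA v_n$ has the bounded inverse
\begin{equation}\label{eq:green}
(S^{-1}e)_n=\sum_{j<n}\bA^{n-1-j}\Pi_-e_j-\sum_{j\geq n}\bA^{n-1-j}\Pi_+e_j .
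\end{equation}

\begin{lemma}\label{lem:shadow}
Suppose that $\|\widehat\bF^n(u)\|=O(\gamma^{-n})$ as $n\to+\infty$. Then there is a unique $u'\in W^c$ with $\|\widehat\bF^n(u)-\widehat\bF^n(u')\|=O(\gamma^n)$. For every $y\in W^c$ it satisfies
\[
\|\widehat\bF^n(u)-\widehat\bF^n(u')\|\leq C\gamma^n\|u-y\|,\qquad n\geq0 .
\]
\end{lemma}
\begin{proof}
Let $(y_n)$ be a two-sided orbit through $y$ as in the definition of $W^c$. Put $u_n=y_n$ for $n<0$ and $u_n=\widehat\bF^n(u)$ for $n\geq0$. The sequence $u_n+v_n$ is an orbit exactly when
\[
(Sv)_n=\cR(u_n+v_n)-\cR(u_n)+e_n ,
\]
where $e_{-1}=y-u$ and $e_n=0$ for $n\neq-1$. By \eqref{eq:green} with $\kappa=\gamma$ and the contraction principle, there is a solution with $\|v\|_\gamma\leq C\|u-y\|$. The orbit $u_n+v_n$ is $O(\gamma^{-|n|})$, so $u'=u+v_0$ belongs to $W^c$.

The difference $v$ of the two-sided orbits of two candidates satisfies $\|v\|_\gamma<\infty$ and $\|Sv\|_\gamma\leq\operatorname{Lip}(\cR)\|v\|_\gamma$. Hence it vanishes.
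\end{proof}

\begin{lemma}\label{lem:cone}
There is $C>0$ with the following property. If $\epsilon\leq1/C$, $\|v_{n+1}-\bA v_n\|\leq\epsilon\|v_n\|$ for all $n\geq0$, and $\sup_{n\geq0}\kappa^{-n}\|v_n\|<\infty$, then $\|\Pi_+v_0\|\leq C\epsilon\|v_0\|$.
\end{lemma}
\begin{proof}
Extend $v$ by zero to negative times and let $e=Sv$. Then $e_{-1}=v_0$, and $\|e_n\|\leq\epsilon\|v_n\|$ for $n\neq-1$. So $\|v\|_\kappa\leq C(\|v_0\|+\epsilon\|v\|_\kappa)$, which gives $\|v\|_\kappa\leq 2C\|v_0\|$ for small $\epsilon$. By \eqref{eq:green},
\[
\Pi_+v_0=-\sum_{j\geq0}\bA^{-1-j}\Pi_+e_j ,
\]
and the right side has norm at most $C\epsilon\|v\|_\kappa$.
\end{proof}

\end{document}
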